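# Torsion from dense edge-dislocations: a short proof by collapsing gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupferman and Maor proved that certain flat surfaces with $n^2$ edge-dislocations converge to an annular sector carrying a flat connection with torsion. We give a short, self-contained proof. Up to a length factor $1+O(1/n)$, the $n$-th surface is the sector with $n$ gaps of width $O(n^{-2})$ inserted, and collapsing these gaps gives both distance estimates. We also shorten the proof that the limit is unique, under weaker hypotheses than those of the authors' erratum. An example shows that the general uniqueness statement in its original form is false.

## 1. Setting and results

Statement numbers from [1] refer to its arXiv version.

### The surfaces of [1]

A *block* with parameters $(\alpha,\beta,\theta,\delta)$ consists of two mirror copies of the Euclidean hexagon $\{0\le x\le\beta,\ 0\le y\le f(x)\}$, glued along the graph of $f$. The continuous function $f$ rises from $\alpha/2$ to $(\alpha+\delta)/2$ with slope $\tan\theta$ on an interval centred at $\beta/2$, and is constant elsewhere. The sloped segment is the *dislocation line*. Its ends are cone points of angles $2\pi\pm2\theta$.

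Fix $a,b,\varepsilon>0$ and $\theta\in(0,\pi/2)$. The surface $\widetilde M_n$ is an $n\times n$ array of blocks. Those in column $i$ have parameters
$$\Big(\frac an+\frac{(i-1)\varepsilon}{n^2},\ \frac bn,\ \theta,\ \frac{\varepsilon}{n^2}\Big).$$
Let $d_n$ be its length metric. Removing the dislocation lines leaves a flat surface $(M_n,g_n)$ with Levi-Civita connection $\nabla_n$. The horizontal and vertical directions form a parallel orthonormal frame $E_n=(\partial_x,\partial_y)$.

The limit is the sector
$$N=[R_0,R_1]\times[0,\varepsilon/b],\qquad g=dr^2+r^2d\varphi^2,\qquad R_0=ab/\varepsilon,\quad R_1=R_0+b,$$
with length metric $d$. Its connection $\nabla$ makes $E=(\partial_r,r^{-1}\partial_\varphi)$ parallel. This connection has torsion $r^{-1}dr\wedge d\varphi\otimes\partial_\varphi\neq0$.

### The notion of convergence

A *Weitzenböck manifold* is a connected Riemannian manifold with a flat metric connection. The *distortion* $\operatorname{dis}F$ of a map between metric spaces is the supremum of $|d(Fz,Fz')-d(z,z')|$.

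**Definition** [1, Definition 4.1]. Let $X_n$ and $X$ be compact oriented $k$-dimensional Weitzenböck manifolds with corners, and let $k\le p<\infty$. Then $X_n\to X$ if there are diffeomorphisms $F_n:A_n\subset X\to X_n$ such that:

1. $\operatorname{Vol}(X\setminus A_n)\to0$.
2. $\operatorname{dis}F_n\to0$.
3. $\int_{A_n}\operatorname{dist}^p(dF_n,\mathrm{SO})\to0$.
4. Every point of $X$ has a neighbourhood $U$, with a parallel frame $E$ on $U$ and parallel frames $E_n$ on $F_n(U\cap A_n)$, such that $\int_{U\cap A_n}|F_n^*E_n-E|^p\to0$.

Here $\mathrm{SO}$ denotes the orientation-preserving linear isometries between tangent spaces. The set $A_n$ carries the distance of $X$, and $X_n$ carries its own length metric.

The erratum [2] requires $p\ge\frac12(k+2+\sqrt{k^2+4})$ and adds the conditions
$$\operatorname{Vol}(X\setminus A_n)\operatorname{Lip}(F_n^{\pm1})^2\to0,\qquad \int_{X_n}\operatorname{dist}^p(dF_n^{-1},\mathrm{SO})\to0.\tag{E}$$

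### Results

In Theorem 1 and its proof, $n$ is large, and constants depend only on $a,b,\varepsilon,\theta$.

**Theorem 1** (the main theorem of [1]). *There are homeomorphisms $F_n:N\to\widetilde M_n$, restricting to smooth diffeomorphisms $F_n^{-1}(M_n)\to M_n$, with the following properties.*

**(a)** *$\operatorname{dis}F_n\le C/n$. In particular, $\widetilde M_n\to N$ in the Gromov–Hausdorff sense.*

**(b)** *The $F_n$ are uniformly bi-Lipschitz. The matrix $P_n$ of $dF_n$ in the frames $E,E_n$ satisfies*
$$\int_N|P_n^{\pm1}-I|^p\le \frac{C^p}{n}\quad(1\le p<\infty),\qquad P_n\to I\ \text{a.e.},\qquad \det P_n\to1\ \text{uniformly}.$$

**(c)** *Removing suitable neighbourhoods of diameter $O(n^{-2})$ of the dislocation lines leaves compact surfaces with corners $M_n^\circ$. The restrictions of $F_n$ realize the convergence*
$$(M_n^\circ,g_n,\nabla_n)\to(N,g,\nabla)$$
*for every $p\in[2,\infty)$. They have distortion $O(1/n)$ and satisfy (E).*

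The pulled-back frame is $EP_n^{-1}$, and the pulled-back metric has matrix $P_n^{T}P_n$. So (b) gives convergence of frames and metrics in every $L^p$ and almost everywhere. It also gives convergence of parallel transport between almost every pair of points, and uniform convergence of volume forms.

**Theorem 2** (uniqueness). *Let $X_n\to X$ through $F_n:A_n\to X_n$, and $X_n\to X'$ through $G_n:A_n'\to X_n$, with exponents at least $k$. Assume either*

**(i)** *both $F_n$ and $G_n$ satisfy (E), or*

**(ii)** *$\sup|dF_n^{-1}|$ and the $(k-1)$-volume of $\partial A_n$ are bounded in $n$.*

*Then there is a smooth Riemannian isometry $X\to X'$ that preserves the connections.*

The maps in Theorem 1(c) satisfy (ii). Hence the dislocation sequence has a unique limit even under the original definition. For general sequences, some extra hypothesis is necessary.

**Proposition 3.** *There is a sequence of planar domains that converges in the sense of conditions 1–4, for every $p$, both to a manifold without torsion and to one with torsion. Thus [1, Theorem 4.3] is false as originally stated.*

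### Previous work and what is new

Theorem 1 is due to Kupferman and Maor [1, Section 3 and Corollary 4.2]. Their distance estimate rests on two lemmas, each proved in an appendix. One compares every block with a small sector through an auxiliary rectangle. The other counts the cells crossed by shortest paths, both in $N$ and in the singular surface. The smoothing of their maps is asserted without a construction.

In [3] they obtain general Weitzenböck surfaces as limits of other sequences, using geodesic triangulations and comparison geometry; see also the survey [5]. A variant with $\theta\to0$ appears in [4], and a formulation by currents in [6]. I know of no simpler proof than that of [1] for the sequence above.

The new ingredient here is the collapsing map of §2.2. It replaces both lemmas and the argument that combines them, and it needs no information about shortest paths in the singular surface. Our $F_n$ is the map of [1], written globally and smoothed by the standard device of mollifying at a variable scale.

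For uniqueness, the erratum [2] reports an error in the original proof and proves Theorem 2(i) for the larger exponents stated above. The combined argument of [1, 2] uses a decomposition into good and bad sets, a restriction lemma, the Myers–Steenrod theorem, an isometric embedding into Euclidean space, and the Lipschitz truncation of Friesecke, James and Müller. We replace these by two changes of variables and one integration by parts. We retain the limit map and the matching of frames from [1], and the Lipschitz extension step from [2]. To my knowledge, the range $p\ge k$ in (i), case (ii), and Proposition 3 are new. No result of [1–6] is used below.

## 2. Proof of Theorem 1

### 2.1 Bands instead of blocks

Put $\ell=b/n$, $h=\varepsilon/(bn)$ and $w=\ell h/(2\tan\theta)$. The *ramps* are the closed intervals of length $w$ centred at $R_0+(i-\frac12)\ell$, for $1\le i\le n$. Let $\rho:\mathbb R\to[R_0,R_1]$ be the continuous staircase that rises linearly by $\ell$ on each ramp and is constant elsewhere. Then
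$$|\rho(x)-x|\le\ell\ \text{ on }[R_0,R_1],\qquad 0\le\tfrac h2\rho'\le\tan\theta,\qquad\int\rho'=b.\tag{1}$$

The left side of a block in column $i$ has length $h(R_0+(i-1)\ell)$. So the lower hexagons of a row together form the planar region under the graph of $h\rho/2$, and the upper hexagons form its mirror image. Join the upper half of each row to the lower half of the next. This presents $\widetilde M_n$ as a union of planar *bands*
$$B_j=\{(x,y):R_0\le x\le R_1,\ |y|\le h\rho(x)/2\},\qquad 0\le j\le n.$$
We keep only $y\ge0$ in $B_0$ and only $y\le0$ in $B_n$. The top of $B_j$ is glued to the bottom of $B_{j+1}$, preserving $x$. The parts of these seams over the ramps are the dislocation lines.

Correspondingly, $N$ is the union of the *wedges*
$$N_j=\{(r,jh+s)\in N:|s|\le h/2\},\qquad 0\le j\le n.$$

### 2.2 Distances: collapse the gaps

**Lemma.** *There is a map $\kappa:\widetilde M_n\to N$ with $\kappa(B_j)=N_j$, $r\circ\kappa=x$ and $\operatorname{dis}\kappa\le C/n$.*

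*Proof.* By (1), the map
$$\iota_j(r,jh+s)=\big(r,(r-\ell)s\big)$$
sends $N_j$ bijectively onto a trapezoid $T_j\subset B_j$. Since
$$\iota_j^*dx=dr,\qquad \iota_j^*dy=(r-\ell)\,d\varphi+s\,dr=r\,d\varphi+O(1/n),$$
it changes the lengths of paths by a factor $1+O(1/n)$.

The gap between $T_j$ and $T_{j+1}$ is a union of vertical segments crossing the seam. Each has length $h(\rho(x)-x+\ell)\le2h\ell$. Its two ends are the images, under $\iota_j$ and $\iota_{j+1}$, of the same point of $N$. Let $\kappa$ collapse the segment to that point, and let $\kappa=\iota_j^{-1}$ on $T_j$.

The map $\kappa$ is continuous. In a gap it has the form $(x,y)\mapsto(x,\mathrm{const})$, which does not increase length. Therefore
$$d(\kappa z,\kappa z')\le(1+C/n)\,d_n(z,z').$$

Conversely, take a shortest path in $N$ from $\kappa z$ to $\kappa z'$. A radial segment is the unique shortest path between its ends, so our path never returns to a ray $\varphi=\mathrm{const}$ after leaving it. It therefore splits into at most $n+1$ arcs, each in one wedge. Lift these arcs by the maps $\iota_j$. Join the lifts to one another, and to $z$ and $z'$, along fibres of $\kappa$. This gives
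$$d_n(z,z')\le(1+C/n)\,d(\kappa z,\kappa z')+2(n+2)h\ell .$$
Since $N$ is bounded and $h\ell=\varepsilon/n^2$, the lemma follows. ∎

As $\kappa$ is onto, this already proves Gromov–Hausdorff convergence at rate $O(1/n)$.

### 2.3 Frames: stretch each wedge over its band

Fix a smooth $\eta\ge0$ supported in $[-1,1]$ with $\int\eta=1$. Define $F_n:N_j\to B_j$ by $F_n(r,jh+s)=(r,y(r,s))$, where
$$y(r,s)=s\int\rho(r+tu)\,\eta(u)\,du,\qquad t=t(s)=\sqrt n\,\Big(\frac{h^2}4-s^2\Big).$$
Taking $t\equiv0$ would give the map $y=s\rho(r)$ of [1]. The factor $\sqrt n$ serves only to obtain convergence almost everywhere.

We have $y(r,0)=0$ and $y(r,\pm h/2)=\pm h\rho(r)/2$, so these maps agree along the seams. For $|s|<h/2$ we have $t>0$, so $y$ is smooth there. Near a seam point that is not over a ramp, $y=s\rho$ on both sides with the same constant $\rho$. Thus $F_n$ is affine in coordinates across the seam.

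For $|s|<h/2$, put
$$q=|y_r|=|s|\int\rho'(r+tu)\,\eta(u)\,du.$$
We have $|\rho(r+tu)-r|\le\ell+t\le C/n$ for $|u|\le1$, and $|t'|\le Cn^{-1/2}$. Using (1), and differentiating $y$ in $s$, we obtain
$$q\le\tan\theta,\qquad \int_{R_0}^{R_1}q\,dr\le\frac{bh}2,\qquad |y_s-r|\le\ell+t+|t'|q\le\frac Cn+\frac{Cq}{\sqrt n}.\tag{2}$$

In particular, $|y_r|\le C$ and $1/C\le y_s\le C$. So $F_n$ maps each wedge bijectively onto its band and changes lengths by bounded factors. It is therefore a uniformly bi-Lipschitz homeomorphism $N\to\widetilde M_n$, and a diffeomorphism over $M_n$.

The map $\kappa\circ F_n$ preserves $r$ and each wedge, so it moves points by at most $R_1h$. The lemma now gives (a).

For (b), observe that
$$P_n=\begin{pmatrix}1&0\\ y_r&y_s/r\end{pmatrix},\qquad\text{so}\qquad |P_n^{\pm1}-I|\le C\Big(\frac1n+q\Big),\qquad|\det P_n-1|\le\frac C{\sqrt n}.$$
By (2), $q$ is bounded and $\int_Nq\le C/n$. This gives the $L^p$ estimates.

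It remains to show that $q=q_n\to0$ almost everywhere. Let $\delta=h/2-|s|$, so that $t\ge\sqrt n\,h\delta/2$. Integration by parts in $u$ gives
$$q=\frac{|s|}t\,\Big|\int\big(\rho(r+tu)-r\big)\eta'(u)\,du\Big|\le \frac{Cn^{-3/2}}{\delta}.$$
Combine this with the first two bounds in (2), and sum over the wedges:
$$\int_Nq_n^3\le Cnh\int_0^\infty\min\big(1,n^{-3/2}/\delta\big)^2\,d\delta\le Cn^{-3/2}.$$
Thus $\sum_nq_n^3$ is finite almost everywhere, which proves (b).

### 2.4 Removing the cores

The preimage of each dislocation line is a radial segment of length $w=O(n^{-2})$. Remove from $N$ the open disc of radius $w$, in the coordinates $(r,\varphi)$, about the midpoint of each such segment. The remainder $A_n$ is a compact surface with corners. Its complement has area $O(n^{-2})$, and its boundary has bounded length. Put $M_n^\circ=F_n(A_n)$, with length metric $d_n^\circ$.

Call the images of the discs *cores*. By the bi-Lipschitz bound, the cores have perimeter $O(n^{-2})$ and lie at mutual distance at least $1/(Cn)$. A shortest path in $\widetilde M_n$ between two points of $M_n^\circ$ has bounded length, so it meets $O(n)$ cores. For each of these in turn, replace the part between first entry and last exit by an arc of the core's boundary. This gives
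$$d_n\le d_n^\circ\le d_n+C/n\qquad\text{on }M_n^\circ.$$
Hence $F_n:A_n\to M_n^\circ$ has distortion $O(1/n)$. Conditions 1 and 2 are proved, and conditions 3 and 4 follow from (b).

These restrictions are also uniformly bi-Lipschitz. Indeed, $d_n^\circ\ge d_n$, and a coordinate segment with ends in $A_n$ can be rerouted around the discs at the cost of a factor $\pi/2$ in coordinate length. Together with (b), this gives (E). ∎

## 3. Proof of Theorem 2

Put $H_n=G_n^{-1}\circ F_n:A_n\to A_n'$. We pass to subsequences freely. In case (i), we may assume by symmetry that $\operatorname{Vol}(X\setminus A_n)\le\operatorname{Vol}(X'\setminus A_n')$. Then (E) gives
$$\operatorname{Vol}(X\setminus A_n)\operatorname{Lip}(H_n)\to0.\tag{3}$$

**Step 1: the limit map.** By conditions 1 and 2, the sets $A_n$ and $A_n'$ are $o(1)$-dense, and $\operatorname{dis}H_n\to0$. Extend $H_n$ to $X$ by first moving each point to a nearest point of $A_n$. A diagonal subsequence converges on a countable dense set. Since the distortions tend to zero and $X$ is compact, it converges uniformly to a distance-preserving map $H:X\to X'$. The image of $H$ is compact and dense, so $H$ is onto.

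**Step 2: a common frame.** Fix $x\in X$. Choose $\tau>0$ so that condition 4 holds on $B(x,3\tau)$ with frames $E,E_n$, and on $B(Hx,3\tau)$ with frames $E',E_n'$. After constant changes of basis, $E$ and $E'$ are orthonormal.

Take $x_n\in A_n$ with $x_n\to x$. The ball $W_n=B(F_nx_n,2\tau)\subset X_n$ is connected. For large $n$,
$$B(x,\tau)\cap A_n\subset F_n^{-1}(W_n)\subset B(x,3\tau),$$
and likewise for $G_n$ about $Hx$.

By conditions 3 and 4, there are points of $F_n^{-1}(W_n)$ at which both $\operatorname{dist}(dF_n,\mathrm{SO})$ and $|F_n^*E_n-E|$ tend to zero. The Gram matrix of $E_n$ is constant on $W_n$, so it tends to $I$. Multiplying by constant matrices that tend to $I$, we make $E_n$ orthonormal on $W_n$. We do the same for $E_n'$.

Now $E_n=E_n'O_n$ on $W_n$, with constant matrices $O_n\in\mathrm O(k)$. We may assume $O_n\to O$. After replacing $E'$ by $E'O$, the single frame $E_n$ serves for both limits.

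**Step 3: $dH_n$ converges in $L^1$.** We use the elementary matrix inequality
$$|P-I|\le C\big(\min(1,|P-I|)+\operatorname{dist}(P,\mathrm O(k))\big).\tag{4}$$

Let $P_n$ be the matrix of $dF_n$ in these frames, on $F_n^{-1}(W_n)$. Condition 4 gives $P_n\to I$ in measure. By (4) and condition 3, $\|P_n-I\|_{L^k}\to0$. In particular, $\operatorname{Vol}W_n$ is bounded.

Let $Q_n$ and $Q_n'$ be the matrices of $dF_n^{-1}$ and $dG_n^{-1}$ on $W_n$. Write $\operatorname{adj}P=(\det P)P^{-1}$, so that $|\operatorname{adj}P|\le C|P|^{k-1}$. A change of variables and Hölder's inequality give
$$\int_{W_n}|Q_n-I|=\int_{F_n^{-1}(W_n)}|(I-P_n)\operatorname{adj}P_n|\to0.$$
In the same way, $\int_{W_n}|Q_n'-I|\to0$.

The matrix of $dH_n$ is $K_n=(Q_n'Q_n^{-1})\circ F_n$. A second change of variables gives
$$\int_{F_n^{-1}(W_n)}|K_n-I|=\int_{W_n}|(Q_n'-Q_n)\operatorname{adj}Q_n|.\tag{5}$$
In case (ii), $Q_n$ is bounded, so (5) tends to zero. In case (i), (4) and (E) show that $Q_n-I$ and $Q_n'-I$ tend to zero in $L^k(W_n)$. Then (5) tends to zero by Hölder's inequality.

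**Step 4: integration by parts.** Let $e$ and $e'$ be corresponding members of $E$ and $E'$. Let $\phi$ be smooth with compact support in $B(x,\tau)\setminus\partial X$, and put $V=\phi e$. For $f\in C^\infty(X')$, the functions $v_n=f\circ H_n-f\circ H$ tend to zero uniformly on $A_n$. By Step 3,
$$\int_{A_n}Vv_n\ \longrightarrow\ \int_X\phi\,\big[(e'f)\circ H-e(f\circ H)\big].\tag{6}$$

We show that the left side tends to zero. In case (ii), the divergence theorem on $A_n$ bounds its absolute value by
$$C\|v_n\|_\infty\big(1+\operatorname{Vol}_{k-1}(\partial A_n)\big).$$
In case (i), extend $v_n$ to $X$ with the same Lipschitz constant by McShane's formula $\inf_{z\in A_n}\{v_n(z)+\operatorname{Lip}(v_n)\,d(\cdot,z)\}$, and truncate to keep the same supremum norm. Integration by parts on $X$ then gives the bound
$$C\|v_n\|_\infty+C\operatorname{Lip}(v_n)\operatorname{Vol}(X\setminus A_n),$$
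which tends to zero by (3).

So the right side of (6) vanishes for all $f$ and $\phi$. That is, the Lipschitz map $H$ satisfies
$$dH(E)=E'\circ H$$
almost everywhere near $x$. In coordinates, this expresses $dH$ as a smooth function of the point and of $H$. Hence $H$ is $C^1$, and by induction smooth, up to the boundary. The same applies to $H^{-1}$, which satisfies the corresponding equation.

Near every point, $H$ carries a parallel orthonormal frame to a parallel orthonormal frame. It therefore preserves both the metric and the connection. ∎

## 4. Proof of Proposition 3

The example consists of small discs held together by thin threads, so that each disc can be rotated at negligible cost.

Let $\Omega=[0,1]^2$, with the Euclidean metric and standard frame $E$. Let $E'(x)$ be $E$ rotated through the angle $x_1$. The connection that makes $E$ parallel has no torsion. The one that makes $E'$ parallel has torsion, because the dual form $\cos x_1\,dx_1+\sin x_1\,dx_2$ is not closed.

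**The twist.** Fix $n$. By Vitali's covering theorem, there are finitely many disjoint closed discs $D_i$ in the interior of $\Omega$, with centres $c_i$ and radii less than $1/n$, such that the compact set $Z=\Omega\setminus\bigcup_i\operatorname{int}D_i$ has area less than $1/n$. Choose slightly larger concentric discs, still disjoint, inside $\Omega$, and of radii less than $1/n$.

Define $\Psi$ by rotating each circle about $c_i$ through an angle that depends smoothly on its radius. The angle is $-(c_i)_1$ on $D_i$ and zero outside the larger disc. Then $\Psi$ is an area-preserving diffeomorphism of $\Omega$. It preserves $Z$ and moves points by less than $2/n$. Let $L$ bound $|d\Psi^{\pm1}|$.

**The domain.** Choose $m\ge n$ so that the $2/m$-neighbourhood of $Z$ in $\Omega$ has area less than $1/n$. Let $\Gamma$ be the union of all lines through two points of $\Omega\cap m^{-1}\mathbb Z^2$. It cuts $\Omega$ into finitely many open convex polygons of diameter less than $2/m$.

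From each polygon that meets $Z$, remove a smoothly bounded open convex set whose closure lies in that polygon. Take these holes so large that the remaining surface with corners $\Omega_n$ satisfies
$$\operatorname{Area}(\Omega_n\cap Z)<(n+L)^{-n}.$$
The holes have total area less than $1/n$. Give $\Omega_n$ the Euclidean metric and its Levi-Civita connection.

Every point of $\Omega_n$ is joined within $\Omega_n$ to a lattice point by a path of length $O(1/m)$. To find one, move straight away from the hole in its polygon, if there is one, until reaching $\Gamma$. Follow a line of $\Gamma$ to a side of the lattice square, and follow that side to a vertex. Any two lattice points are joined by a straight segment in $\Gamma\cap\Omega\subset\Omega_n$. So the length metric of $\Omega_n$ differs from Euclidean distance by $O(1/m)$.

**The two limits.** The identity maps show that $\Omega_n$ converges to $\Omega$ with $E$ parallel.

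The maps $\Psi:\Psi^{-1}(\Omega_n)\to\Omega_n$ also satisfy conditions 1 and 2. Outside $Z$, the differential $d\Psi$ is a rotation and $\Psi^*E=E'+O(1/n)$. The rest of the domain is $\Psi^{-1}(\Omega_n\cap Z)$. It contributes at most
$$C^p(1+L)^p(n+L)^{-n}\to0$$
to the integrals in conditions 3 and 4. Hence $\Omega_n$ also converges to $\Omega$ with $E'$ parallel. ∎
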